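\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\INT}{int}

\title{Spatial Skyline Points in Subquadratic Time\\ in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that the skyline of $n$ sites with respect to $m$ locations in
  $\R^d$ can be found in truly subquadratic time, in terms of the input and
  the convex hull of the locations, for every fixed~$d$. If the coordinates
  are $L$-bit integers and the hull has size~$M$, our deterministic algorithm
  takes $O\bigl((n+m+M)^{2-1/(d+2)^4}L^{O(1)}\bigr)$ time. The method allows
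  non-spatial attributes and, more generally, finds the non-dominated points
  with respect to any polyhedral cone. It covers the cone by boxes and shows
  that a cluster of sites has to be examined against only a polynomially
  small fraction of them. Removing $M$ from the bound, even for $d=9$, would
  give a faster than brute-force algorithm for finding $4$-cliques.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a committee of $m$ members has to choose one of $n$ proposals.
A proposal is described by $d$ numbers, so the proposals form a set $P$ of
point \emph{sites} in~$\R^d$. Each member has an ideal \emph{location} in the
same space and prefers proposals close to it. Let $S$ be the set of these
locations. A site $q$ \emph{dominates} a site $p$ if no location is farther
from $q$ than from~$p$, and some location is strictly closer to~$q$. The
committee has no reason to discuss a dominated site. The remaining sites are
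the \emph{skyline points}, and we want to find them.

In databases, this is the \emph{spatial skyline query} of Sharifzadeh and
Shahabi~\cite{ss}. It is the instance of the skyline operator~\cite{bks} whose
attributes are the $m$ distances. The number of attributes is therefore
large, although all of them derive from $d$ coordinates. The algorithmic
question is whether this geometry lets us avoid comparing all pairs of sites.

\paragraph{Prior Work.}

The classical maxima algorithm~\cite{klp} has a factor $\log^{m-2}n$ in its
running time, so it is useful only for very few locations. In the plane, the
algorithm of Lee et al.~\cite{lee} is quadratic in the worst case.
Bhattacharya et al.~\cite{bbcdks} broke the quadratic barrier there, with
running time $O((n+m)\log(n+m))$. Son et al.~\cite{son} give the same bound
for the Manhattan metric.

Bhattacharya et al.\ observe that, in any dimension, lifting the sites to a
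paraboloid turns dominance into containment between translates of one
polyhedral cone. Their algorithm, however, sweeps a planar Voronoi diagram.
They ask for algorithms in higher dimensions, and for a way to include
non-spatial attributes. Dominance with respect to a polyhedral cone has also
been studied in its own right, as the linear case of \emph{restricted
skylines}~\cite{cm}.

For $d\ge3$ we know of two general methods. One compares all pairs of sites.
The other splits the cone into simplicial cones and runs orthogonal range
searching for each. To state its cost, let $M$ be the number of \emph{flags},
that is, maximal chains of faces, of the convex hull $\CH(S)$. In general
position this is $d!$ times the number of facets. We have $M=O(m)$ for
$d\le3$, and $M=O(m^{\lfloor d/2\rfloor})$ always. The second method takes
$O(nM\log^{O(1)}n)$ time. Both methods are quadratic when $M$ is about~$n$,
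and we know of no published subquadratic bound for this case in any dimension
$d\ge3$. Agarwal et al.~\cite{aks} recently gave subquadratic algorithms for
proximity problems on homothets of a convex body in~$\R^3$, but their body
must have constant complexity.

\paragraph{Results.}

We break the quadratic barrier in every fixed dimension. For $L$-bit integer
coordinates, we find the skyline points in time
\[
  O\bigl((n+m+M)^{2-1/(d+2)^4}L^{O(1)}\bigr).
\]
A constant number of non-spatial attributes can be added, each counting as one
more dimension (Theorem~\ref{theo:skyline}). Both statements follow from a
result on arbitrary polyhedral cones (Theorem~\ref{theo:cone}), which we set
up in Section~\ref{sec:prelim}.

In Section~\ref{sec:views} we cover the cone by boxes and prove a counting
theorem. In Section~\ref{sec:algo} we group the sites into clusters and derive
the algorithm. For a given site, either few clusters come close to its cone,
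and we search them directly, or many do. In the second case these clusters are
roughly in convex position. The counting theorem shows that, over all sites,
this ties a typical cluster to only a small fraction of the boxes. Applying
the argument to both members of a dominating pair leaves two short lists of
sites for each box, and orthogonal range searching finishes the job.

Several ingredients have known origins. Our boxes approximate Macbeath
regions. Walking through such regions to test membership in a polytope is an
idea of Arya et al.~\cite{afm}; see also Abdelkader and Mount~\cite{am}.
Vernicos and Walsh~\cite{vw} relate the number of these regions to the number
of flags. The counting theorem combines a same-type argument in the spirit
of~\cite{bv,fps} with the double counting of K\H{o}v\'ari, S\'os and
Tur\'an~\cite{kst}. We prove the versions that we need.

The saving in the exponent is small, and the bound depends on $L$ and~$M$.
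Section~\ref{sec:limits} gives evidence that the dependence on $M$ cannot be
dropped by methods like ours, and that the saving has to shrink as $d$ grows.

\section{Preliminaries}
\label{sec:prelim}

We count operations on a real RAM, and all input coordinates are integers of
$O(L)$ bits. The dimension is fixed, and hidden constants may depend on it. We
put $N=n+m+M$ and assume $L\ge\log N$. This costs a polylogarithmic factor
that the final bound absorbs.

In the \emph{cone problem} we are given a set $P\subset\Z^D$ of $n$ points,
where $D\ge2$, and a set $F$ of $m$ non-zero integer linear forms whose only
common zero is the origin. The cone
\[
  V=\{v\in\R^D \mid f(v)\ge0 \text{ for all } f\in F\}
\]
is also given as a union of at most $M$ simplicial cones, each spanned by $D$
linearly independent integer \emph{generators}. We must find all $p\in P$ such
that $p-q\in V$ for some $q\in P\setminus\{p\}$. Note that $v\in\INT V$ if and
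only if all forms are positive at~$v$.

Spatial skylines are a special case, by the lifting of~\cite{bbcdks}. Put
$p'=(p,\,p\cdot p)$ and $f_s(x,z)=z-2s\cdot x$. Then $f_s(p')$ is the squared
distance from $p$ to~$s$, minus $s\cdot s$. If $S$ spans $\R^d$ affinely, then
$q$ dominates $p\ne q$ exactly when $p'-q'$ lies in the cone $V$ defined by
the forms~$f_s$. This cone is dual to a cone over $\CH(S)$, and its extreme
rays have integer generators of $O(L)$ bits. Its bottom-vertex triangulation
has at most one simplicial cone per flag and can be read off the face lattice
of $\CH(S)$. We thus have a cone problem with $D=d+1$.

If $S$ does not span $\R^d$, we choose an affine basis $s_0,\dots,s_k$ of $S$
and use the numbers $f_{s_i}(p')$ as the coordinates of~$p$. Every $f_s$ is a
linear form in these coordinates, with integer coefficients of $O(L)$ bits
after scaling. Sites with equal coordinates have the same status and are
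merged. A non-spatial attribute adds one coordinate and one form. It replaces
$V$ by $V\times[0,\infty)$ and leaves the number of simplicial cones
unchanged. The case $D=1$ is trivial.

We assume that the face lattice of $\CH(S)$ is available. For $d\le3$ it takes
$O(m\log m)$ time to compute. For $S$ in general position in any dimension,
Chan's algorithm~\cite{chan} takes time
$O(m\log M+(mM)^{1-1/(\lfloor d/2\rfloor+1)}\log^{O(1)}m)$, which is within
our bound.

A hyperplane \emph{crosses} a relatively open convex set if it meets the set
without containing it. Our main tool is the following.

\begin{theo}[Matou\v{s}ek~\cite{mat}]
  \label{theo:partition}
  Let $Y$ be a set of $k$ points in $\R^D$, and let $2\le s\le k$. Then $Y$
  can be split into classes of at least $s$ and fewer than $2s$ points, each
  enclosed in a relatively open simplex, so that every hyperplane crosses
  $O((k/s)^{1-1/D})$ of the simplices. This takes $O(k^{1+\delta})$ time, for
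  any fixed $\delta>0$.
\end{theo}

We intersect the simplices with an open cube containing $Y$ and call the
resulting bounded sets \emph{cells}. This creates no new crossings.

Taking $s$ about $k^{1/(D+1)}$ gives a simple structure for \emph{range
queries}. Consider a region defined by $O(1)$ weak or strict linear
inequalities. A cell that is crossed by none of the bounding hyperplanes lies
inside or outside the region. We inspect all cells, and all points of the
crossed cells. In time $O(k^{1-1/(D+1)})$ this lists the points of $Y$ in the
region, as a union of whole classes and single points.

\section{Views of the dominance cone in $\R^D$}
\label{sec:views}

We first express dominance by sums of points, and then replace the cone by
boxes. The section ends with the proof of the following theorem, on which the
running time rests. In our application, a triple $(i,j,k)$ will mean that, in
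round $i$ of the algorithm, cluster $j$ is nearly extreme in the
direction~$g_k$. The theorem says that if the rounds involve many clusters,
then only a small fraction of the pairs $(j,k)$ can occur.

\begin{theo}
  \label{theo:count}
  Let $z_1,\dots,z_t$ be points and $g_1,\dots,g_K$ linear forms on $\R^D$,
  not necessarily distinct. Let $0<\mu,\theta<1$ with $\mu^DK\ge D+1$. Suppose
  that $T\subseteq\{1,\dots,R\}\times\{1,\dots,t\}\times\{1,\dots,K\}$
  satisfies:
  \begin{description}
  \item[\textmd{(a)}] no two triples $(i,j,k)\in T$ agree in $(i,j)$, and no
    two agree in $(j,k)$;
  \item[\textmd{(b)}] for each $(i,j,k)\in T$, at most $\theta t$ triples
    $(i,j',k')\in T$ have $g_k(z_{j'})\le g_k(z_j)$.
  \end{description}
  Then $|T|=O(\mu tK+\mu^{-D}\theta^{1/D}tR)$, with a constant that depends
  only on~$D$.
\end{theo}

\subsection{Dominated points and sums}
\label{ssec:sums}

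Let $e$ be the sum of the generators of one simplicial cone, so that
$f(e)\ge1$ for every form~$f$. Let $h=1+\max_f f(e)$. By integrality,
$p-q\in V$ if and only if $h(p-q)+e\in\INT V$.

Number the points of $P$ in binary. For each bit position and each bit value,
let $A$ consist of the points $hp+e$ for which the number of $p$ has this
value in this position. Let $B$ consist of the points $-hq$ for all other
$q\in P$. Every ordered pair of distinct points is represented in one of these
$O(\log n)$ instances. It therefore suffices to solve the following
\emph{sum problem}: find all $a\in A$ for which some $b\in B$ has
$a+b\in\INT V$. We call such a pair $(a,b)$ a \emph{hit}.

Fix $H=2^{O(L)}$ such that $|f(v)|\le H$ whenever $f\in F$ and $v$ is a
generator, the vector~$e$, or a sum $a+b$. The sum of a hit lies in
\[
  U=\{v\in\R^D \mid 1\le f(v)\le 2H \text{ for all } f\in F\}.
\]

\subsection{Cones and boxes}
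\label{ssec:boxes}

Put $c=3^D$ and $\gamma=1/(16c^2)$. Let $\Lambda$ be a shortest run of
consecutive integer powers of $1+\gamma/2$ whose smallest element $\lambda_0$
is at most $\gamma/(2DH)$ and whose largest is at least~$2H$. Then
$|\Lambda|=O(L)$ and $\lambda_0=2^{-O(L)}$.

A \emph{center} is a point $\sum_i\lambda_iv_i$, where $v_1,\dots,v_D$ generate
one of the simplicial cones and all $\lambda_i\in\Lambda$. There are $O(ML^D)$
centers. We fix a number $K=\Theta(NL^D)$ that is at least $n$, at least~$m$,
and at least $D$ times the number of centers. We may assume that $K$ exceeds
any given constant.

Every center $x$ satisfies $\lambda_0\le f(x)\le2^{O(L)}$ for all forms~$f$,
and defines a norm
\[
  \|w\|_x=\max_{f\in F}\frac{|f(w)|}{f(x)}.
\]
Up to a constant factor, $D$ forms determine this norm. The construction is
that of an approximate barycentric spanner~\cite{ak}.

\begin{lem}
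  \label{lem:guards}
  For each center $x$ there are forms $f_1,\dots,f_D\in F$, the \emph{guards}
  of~$x$, such that $|w|_x=\max_k|f_k(w)|/f_k(x)$ satisfies
  $|w|_x\le\|w\|_x\le c\,|w|_x$ for all~$w$. They can be found with $O(L)$
  range queries on~$F$.
\end{lem}

\begin{proof}
  For $k=1,\dots,D$, take an integer vector $w_k\ne0$ of $O(L)$ bits on which
  $f_1,\dots,f_{k-1}$ vanish. Choose $f_k$ with
  $|f_k(w_k)|/f_k(x)\ge\|w_k\|_x/2$. To find it, start from any form that does
  not vanish at~$w_k$, and repeatedly ask for a form whose ratio is more than
  twice the current one. Each such question amounts to two halfspace queries.
  All non-zero ratios lie between $2^{-O(L)}$ and $2^{O(L)}$, so $O(L)$ steps
  suffice.

  Rescale $w_k$ so that $f_k(w_k)=f_k(x)$, and hence $\|w_k\|_x\le2$. The
  matrix $(f_l(w_k))$ is triangular with non-zero diagonal, so the $w_k$ form a
  basis. Applying $f_l$ to $w=\sum_k\alpha_kw_k$ gives
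  $|\alpha_l|\le|w|_x+2\sum_{k<l}|\alpha_k|$. By induction,
  $\sum_{k\le l}|\alpha_k|\le\frac12(3^l-1)|w|_x$. Thus
  $\|w\|_x\le2\sum_k|\alpha_k|\le c\,|w|_x$. The other inequality is immediate.
\end{proof}

The \emph{box} of $x$ is the parallelepiped
$\Pi_x=\{v\mid |v-x|_x\le 1/(2c)\}$. We will use three properties of boxes.

\begin{obs}
  \label{obs:boxes}
  We have:
  \begin{description}
  \item[\textmd{(i)}] if $v\in\Pi_x$, then
    $\frac12f(x)\le f(v)\le\frac32f(x)$ for all $f\in F$, and so
    $\Pi_x\subset\INT V$;
  \item[\textmd{(ii)}] for every $v\in U$ there is a center $x$ with
    $f(v)\le f(x)\le(1+\gamma)f(v)$ for all $f\in F$; in particular
    $\|v-x\|_x\le\gamma$ and $v\in\Pi_x$;
  \item[\textmd{(iii)}] if $v\in\Pi_x$ and $v+w\notin\INT V$, then some guard
    $f$ of $x$ has $f(v)\le3c\,|f(w)|$.
  \end{description}
\end{obs}

\begin{proof}
  Claim~(i) holds because $\|v-x\|_x\le1/2$.

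  For~(ii), write $v=\sum_i\alpha_iv_i$ with $\alpha_i\ge0$ in a simplicial
  cone containing~$v$. Some form is at least $1$ at~$v_i$, so $\alpha_i\le2H$.
  Round $\alpha_i$ up to the nearest $\lambda_i\in\Lambda$. Then
  $\lambda_i\le(1+\gamma/2)\alpha_i+\lambda_0$, and $x=\sum_i\lambda_iv_i$
  satisfies
  \[
    f(v)\le f(x)\le(1+\gamma/2)f(v)+\lambda_0DH\le(1+\gamma)f(v).
  \]

  For~(iii), some form $g$ has $g(w)\le-g(v)\le-g(x)/2$, so $\|w\|_x\ge1/2$.
  By Lemma~\ref{lem:guards} and~(i), some guard $f$ has
  $|f(w)|\ge f(x)/(2c)\ge f(v)/(3c)$.
\end{proof}

The boxes also let us test a single pair quickly.

\begin{lem}
  \label{lem:test}
  In time $O(K^{2-1/(D+1)}L)$ we can compute all boxes, together with a
  structure that decides in $O(L)$ time whether a given pair $(a,b)$ is a hit.
\end{lem}

\begin{proof}
  Compute the guards by Lemma~\ref{lem:guards}. Cut each $\Pi_x$ into $O(1)$
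  parallelepipeds of $|\cdot|_x$-diameter at most~$\gamma$. Using range queries
  on the set of centers, pick one center from each piece that contains any.
  These are the \emph{neighbors} of~$x$. Say that $x$ \emph{tracks} a point $u$
  if $|u-x|_x\le1/(4c)$, a condition we can check in constant time.

  Suppose that $x$ tracks~$u$, that $u'\in U$, and that
  $|f(u')-f(u)|\le\gamma f(u)$ for all forms. We claim that a neighbor of $x$
  tracks~$u'$. By Observation~\ref{obs:boxes}(i), we have
  $\|u'-u\|_x\le2\gamma$ and $f(u')\le2f(x)$ for all forms. By~(ii), there is
  a center $y$ with $\|y-u'\|_x\le2\gamma$. Then
  $|y-x|_x\le1/(4c)+4\gamma\le1/(2c)$, so $y\in\Pi_x$. The neighbor $x'$ picked
  from the piece of $y$ has $\|x'-u'\|_x\le(c+2)\gamma\le2c\gamma$. Since
  $f(x')\ge f(x)/2$ for all forms, $|u'-x'|_{x'}\le4c\gamma=1/(4c)$, as claimed.

  To test $v=a+b$, consider the following sequence of $O(L)$ points. It starts
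  at~$e$ and continues with $e+\lambda v$ as $\lambda\in\Lambda$ increases from
  $\lambda_0$ to~$1$. It goes on with $\lambda e+v$ as $\lambda$ decreases
  to~$\lambda_0$, and ends at~$v$. Begin at a precomputed center that
  tracks~$e$, and repeatedly move to a neighbor that tracks the next point.

  If $v\in\INT V$, then $1\le f(v)\le H$ for all forms. All points of the
  sequence then lie in~$U$, and consecutive points satisfy the hypothesis of
  the claim, so the walk reaches the end. Conversely, if the walk reaches the
  end, then $v$ lies in a box and hence in $\INT V$.
\end{proof}

\subsection{Extreme points and independent directions}
\label{ssec:count}

The idea behind Theorem~\ref{theo:count} is as follows. Suppose that a point
is extreme in $D$ different rounds, in directions that are robustly linearly
independent. Then hardly any other point can be extreme in the same rounds in
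similar directions. On the other hand, dense rounds share many points.

\begin{proof}[Proof of Theorem~\ref{theo:count}]
  Regard the forms as points of $\R^D$. Hypothesis~(b) requires certain strict
  inequalities, and so survives a small perturbation of the forms. We may thus
  assume that the forms are distinct and that no $D+1$ of them lie on a
  hyperplane.

  Apply Theorem~\ref{theo:partition} to the forms, with
  $s=\lceil\mu^DK\rceil$. There are at most $\mu^{-D}$ classes. The cells
  crossed by any one hyperplane contain $O(s(K/s)^{1-1/D})=O(\mu K)$ forms.
  Since $s\ge D+1$, each cell is full-dimensional and open. Shrink the cell of
  each class $\phi$ slightly and perturb its vertices. This gives a polytope
  $\Gamma_\phi$ with $O(1)$ vertices that lies in the cell and contains the
  class. We choose the perturbation so that any $D$ of the vertices of all
  these polytopes are linearly independent.

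  Call a sequence of classes $(\phi_1,\dots,\phi_D)$ \emph{independent} if the
  determinant has no zero on
  $\Gamma_{\phi_1}\times\dots\times\Gamma_{\phi_D}$. Suppose that a sequence of
  distinct classes is not independent. The determinant is multilinear and is
  non-zero at every choice of vertices, so it takes both signs at such choices.
  It then takes both signs at two choices that differ in only one
  position~$l$. The cell of $\phi_l$ is therefore crossed by a hyperplane
  through the origin and one vertex of each of the other $D-1$ polytopes.

  \medskip
  Let $T_j$ be the set of triples with middle entry~$j$. A \emph{fan} at $j$ is
  a sequence of $D$ triples from~$T_j$. It is \emph{good} if the classes of its
  forms are an independent sequence.

  Choose a fan at $j$ uniformly at random. By~(a), the triples of $T_j$ have
  distinct forms. Two of the $D$ classes thus coincide with probability
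  $O(s/|T_j|)=O(\mu K/|T_j|)$. For each position~$l$, fixing distinct classes
  in the other positions determines $O(1)$ hyperplanes as above. The class in
  position $l$ has a cell crossed by one of them with probability
  $O(\mu K/|T_j|)$. So there is a constant $C$ such that, whenever
  $|T_j|\ge C\mu K$, at least half of the fans at $j$ are good.

  If $|T|\le2C\mu tK$, we are done. Otherwise the sets $T_j$ of size at least
  $C\mu K$ contain at least half of~$T$. By convexity, the number of good fans
  is then at least
  \begin{equation}
    \label{eq:lower}
    \frac t2\Bigl(\frac{|T|}{2t}\Bigr)^{D}.
  \end{equation}

  The \emph{signature} of a fan consists of the first entries $i_1,\dots,i_D$
  of its triples and the classes $\phi_1,\dots,\phi_D$ of their forms. There
  are at most $(R\mu^{-D})^D$ signatures. Fix one whose classes are
  independent, and let $J$ be the set of indices $j$ that have a fan with this
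  signature. By~(a), each $j\in J$ has exactly one such fan. Denote its forms
  by $g^j_1,\dots,g^j_D$.

  Say that $j\in J$ \emph{blocks} $j'\in J$ if $g^j_l(z_{j'})\le g^j_l(z_j)$ for
  some~$l$. Every index blocks itself, and by~(b) it blocks at most
  $D\theta t$ indices.

  Of any two indices $j,j'\in J$, one blocks the other. Otherwise
  $w=z_{j'}-z_j$ would satisfy $g^j_l(w)>0>g^{j'}_l(w)$ for every~$l$. Some
  convex combination of $g^j_l$ and $g^{j'}_l$ would then vanish at~$w$, and
  this combination lies in $\Gamma_{\phi_l}$. We would obtain $D$ linearly
  independent forms with the common zero $w\ne0$, which is impossible.

  It follows that $|J|^2/2\le|J|\cdot D\theta t$, that is, $|J|\le2D\theta t$.
  There are thus at most $2D\theta t\,(R\mu^{-D})^D$ good fans. Comparing
  with~\eqref{eq:lower} gives $|T|\le2(4D\theta)^{1/D}\mu^{-D}tR$.
\end{proof}

\section{Computing the non-dominated points}
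\label{sec:algo}

We now solve the sum problem. The algorithm \emph{flags} a point $a\in A$ as
soon as it finds a hit involving~$a$. Its parameters are
\[
  \eps=\frac1{(D+1)^2(D^2+1)},\qquad
  \mu=K^{-\eps},\qquad
  \theta=c_1\mu^{D(D+1)},\qquad
  t=\Bigl\lceil\Bigl(\frac{c_2L}{\mu\theta}\Bigr)^{D}\Bigr\rceil,
\]
where $c_1$ is a small constant and $c_2$ is a large one. Since
$1+D(D^2+D+1)=(D+1)(D^2+1)$, we have
\begin{equation}
  \label{eq:t}
  t=O\bigl(\mu K^{1/(D+1)}L^D\bigr).
\end{equation}

The algorithm makes two \emph{passes}, with $(Q,Y)=(A,B)$ and with
$(Q,Y)=(B,A)$. We call the points of $Q$ \emph{queries}. A pass begins by
using Theorem~\ref{theo:partition} to split $Y$ into at most $t$
\emph{clusters} $Y_j$ of size $O(\lceil K/t\rceil)$. Their cells $\Delta_j$ lie
in a cube of side $2^{O(L)}$, and every hyperplane crosses at most
$\kappa=O(t^{1-1/D})$ of them. (If $|Y|\le t$, each point is its own cluster
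and its own cell.)

During the pass, boxes are \emph{assigned} to clusters. Initially there are no
assignments, and an assignment is never undone. We process each query $q$ in
turn, in three steps.

\begin{enumerate}
\item For each cluster $Y_j$, go through those $y\in Y_j$ for which the member
  of $A$ in the pair $q,y$ is not yet flagged, and test the pair. Stop at the
  first pair that is not a hit. If such a pair is found, the cluster is
  \emph{active} for~$q$.
\item An active cluster $Y_j$ is \emph{open} if $q+\Delta_j$ meets a box that
  is not assigned to~$Y_j$. As long as more than $\mu t$ clusters are open,
  perform a \emph{round}: assign one such box to every open cluster.
\item Test $q$ against all points of the clusters that are still open.
\end{enumerate}

\begin{obs}
  \label{obs:pass}
  Let $q\in Q$ and $y\in Y_j$, and let $\Pi$ be a box containing $q+y$. At the
  end of the pass, the member of $A$ in the pair $q,y$ is flagged, or $\Pi$ is
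  assigned to~$Y_j$.
\end{obs}

\begin{proof}
  If $Y_j$ is not active for~$q$, then the member of $A$ is flagged by the end
  of Step~1. If $Y_j$ is active and $\Pi$ is not assigned to it after Step~2,
  then $Y_j$ is open, and Step~3 finds the hit.
\end{proof}

There are about $tK$ possible assignments. We show that few of them are made.

\begin{lem}
  \label{lem:few}
  A pass makes $O(\mu tK)$ assignments and performs $O(K)$ rounds.
\end{lem}

\begin{proof}
  Let $W$ be the number of assignments and $R$ the number of rounds. Then
  $R\le W/(\mu t)$, so it suffices to bound~$W$. Fix a point $z_j$ in each
  cluster, and let $\omega_f(j)$ be the length of the interval $f(\Delta_j)$.

  Suppose that $\Pi_x$ is assigned to $Y_j$ in round~$i$, during query~$q$.
  There is a point $y\in\Delta_j$ with $q+y\in\Pi_x$. Since the cluster is
  active, there is also a point $y'\in\Delta_j$ with $q+y'\notin\INT V$. By
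  Observation~\ref{obs:boxes}(i) and~(iii), some guard $f$ of $x$ satisfies
  $\lambda_0/2\le f(q+y)\le3c\,\omega_f(j)$. Therefore
  \begin{equation}
    \label{eq:near}
    \omega_f(j)\ge\frac{\lambda_0}{6c}
    \qquad\text{and}\qquad
    f(q+z_j)\le4c\,\omega_f(j).
  \end{equation}
  Number the pairs consisting of a center and one of its guards by indices
  $k\le K$, and let $g_k$ be the guard of pair~$k$. (Unused indices receive
  arbitrary forms.) We represent the assignment by the triple $(i,j,k)$, where
  $k$ is the index of $(x,f)$. These triples satisfy hypothesis~(a) of
  Theorem~\ref{theo:count}: a cluster receives at most one box per round, and
  never receives the same box twice.

  To obtain hypothesis~(b), we must set aside clusters that are too wide in the
  direction of the guard. For a form $f$ and an index $j$ with
  $\omega_f(j)\ge\lambda_0/(6c)$, let $\nu_f(j)$ be the number of indices $j'$
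  with
  \begin{equation}
    \label{eq:wide}
    |f(z_{j'})-f(z_j)|\le4c\,\omega_f(j).
  \end{equation}
  For all other~$j$, put $\nu_f(j)=0$.

  We claim that $\sum_j\nu_f(j)=O(Lt\kappa)$. Fix $j'$ and an integer~$r$, and
  consider the indices $j$ that satisfy~\eqref{eq:wide} and
  $2^r\le\omega_f(j)<2^{r+1}$. Each of the intervals $f(\Delta_j)$ has length
  at least $2^r$ and lies within distance $O(2^r)$ of $f(z_{j'})$. It therefore
  contains one of $O(1)$ fixed multiples of $2^{r-1}$. So $\Delta_j$ is crossed
  by one of $O(1)$ fixed level hyperplanes of~$f$, and there are $O(\kappa)$
  such indices~$j$. Only $O(L)$ values of $r$ are relevant, which proves the
  claim.

  Call $j$ \emph{wide} for $f$ if $\nu_f(j)>\theta t/2$. By the claim, each form
  has $O(L\kappa/\theta)$ wide indices. We have $t^{1/D}\ge c_2L/(\mu\theta)$.
  For large $c_2$, the number of wide indices is thus at most $\mu t$, and also
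  $\kappa\le\theta t/2$. At most $\mu tK$ triples $(i,j,k)$ have $j$ wide
  for~$g_k$. Let $T$ be the set of the other triples.

  Let $(i,j,k)\in T$, put $f=g_k$, and let $q$ be the query of round~$i$.
  Consider a triple $(i,j',k')\in T$ with $f(z_{j'})\le f(z_j)$. The set
  $q+\Delta_{j'}$ meets a box, so $f$ is positive somewhere on it. Hence either
  the hyperplane $\{y\mid f(q+y)=0\}$ crosses $\Delta_{j'}$, or
  $f(q+z_{j'})>0$. The first case occurs for at most $\kappa$ indices~$j'$. In
  the second case, \eqref{eq:near} gives
  \[
    0\le f(z_j)-f(z_{j'})<f(q+z_j)\le4c\,\omega_f(j),
  \]
  which holds for at most $\nu_f(j)$ indices~$j'$. Since
  $\kappa+\nu_f(j)\le\theta t$, hypothesis~(b) is satisfied.

  Finally, $\mu^DK\ge D+1$ for large~$K$, and
  $\mu^{-D}\theta^{1/D}=c_1^{1/D}\mu$. Theorem~\ref{theo:count} gives
  \[
    W\le\mu tK+|T|=O\bigl(\mu tK+c_1^{1/D}\mu tR\bigr)
    =O\bigl(\mu tK+c_1^{1/D}W\bigr).
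  \]
  The hidden constant depends only on~$D$. We choose $c_1$, before $c_2$, so
  small that the last term contributes at most $W/2$. Then $W=O(\mu tK)$.
\end{proof}

It remains to explain how we recognize open clusters. The set $q+\Delta_j$
meets $\Pi$ exactly when $q\in\Pi-\Delta_j$, and this region is defined by
$O(1)$ weak or strict linear inequalities. Before the pass, we perform a range
query on $Q$ with this region, for every cluster $j$ and every box~$\Pi$. We
keep one list of boxes for each pair of a cluster and a class of the range
query structure, and one for each pair of a cluster and a single query. We
append $\Pi$ to the lists of the classes and points reported for it.
By~\eqref{eq:t}, the time for this, and the total length of the lists, is
\[
  O\bigl(tK\cdot K^{1-1/(D+1)}\bigr)=O(\mu K^2L^D).
\]

The boxes meeting $q+\Delta_j$ are now those on two lists, one for $q$ and one
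for its class. To see whether $Y_j$ is open, we delete boxes already assigned
to $Y_j$ from the fronts of these two lists, and check whether anything
remains. Deleted boxes are never needed again, since assignments are
permanent. Apart from the deletions, Step~2 thus takes $O(t)$ time per query
and per round, or $O(tK)$ in total.

In Step~1 we keep the unflagged points of each cluster of $A$ in a linked
list. Every test either flags a new point or ends the work on a cluster for
the current query, so there are $O(tK)$ tests. Step~3 makes
$O(\mu t\lceil K/t\rceil)$ tests per query. By Lemma~\ref{lem:test}
and~\eqref{eq:t}, a pass takes time $\mu K^2L^{O(1)}$.

After both passes, we treat each box $\Pi$ separately. Let $A_\Pi$ and $B_\Pi$
be the unions of the clusters of $A$ and of $B$ to which $\Pi$ was assigned. We
flag every $a\in A_\Pi$ for which $\Pi-a$ contains a point of~$B_\Pi$. In the
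coordinates given by the guards, $\Pi-a$ is an axis-parallel box. A range tree
therefore does this in time $O((|A_\Pi|+|B_\Pi|)\log^DK)$. By
Lemma~\ref{lem:few},
\[
  \sum_\Pi\bigl(|A_\Pi|+|B_\Pi|\bigr)=O\bigl(\mu tK\lceil K/t\rceil\bigr),
\]
so this stage also takes time $\mu K^2L^{O(1)}$.

Every flagged point belongs to a hit, since boxes lie in $\INT V$. Conversely,
let $(a,b)$ be a hit. By Observation~\ref{obs:boxes}(ii), some box $\Pi$
contains $a+b$. If neither pass flags~$a$, then Observation~\ref{obs:pass},
applied to both passes, gives $a\in A_\Pi$ and $b\in B_\Pi$. The last stage
then flags~$a$.

Including Lemma~\ref{lem:test} and the $O(\log n)$ instances of
Section~\ref{ssec:sums}, the total time is
$K^{2-\eps}L^{O(1)}=N^{2-\eps}L^{O(1)}$. Since $\eps>1/(D+1)^4$, we can absorb
powers of $\log N$ and drop the assumption $L\ge\log N$. We have proved the
following.

\begin{theo}
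  \label{theo:cone}
  For every fixed~$D$, the cone problem with $n$ points, $m$ forms, $M$
  simplicial cones and $L$-bit integers can be solved deterministically in time
  $O\bigl((n+m+M)^{2-1/(D+1)^4}L^{O(1)}\bigr)$.
\end{theo}

The reduction of Section~\ref{sec:prelim} now gives our main result.

\begin{theo}
  \label{theo:skyline}
  Fix $d\ge1$ and $k\ge0$. Suppose we are given $n$ sites in $\R^d$, each with
  $k$ non-spatial attributes, and $m$ locations, together with their convex
  hull, which has $M$ flags. If all coordinates and attributes are $L$-bit
  integers, then the skyline points can be computed deterministically in time
  \[
    O\bigl((n+m+M)^{2-1/(d+k+2)^4}L^{O(1)}\bigr).
  \]
  The hull need not be given if $d\le3$ or if the locations are in general
  position.
\end{theo}

\section{Limits on the form of the bound}
\label{sec:limits}

We give two reductions. Both use the fact that distant locations act like
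linear forms. Given integer sites and an integer form~$\ell$, viewed as a
vector, place a location at $-\rho\ell$, where the integer $\rho$ exceeds all
values $p\cdot p$. The squared distance from $p$ to this location is
$p\cdot p+2\rho\,\ell(p)$ plus a constant. So $\ell(q)<\ell(p)$ implies that
$q$ is strictly closer to it than~$p$.

\begin{theo}
  \label{theo:clique}
  Let $0<\delta\le1$. If skyline points in $\R^9$ with coordinates of
  $O(\log(n+m))$ bits can be computed in time $O((n+m)^{2-\delta})$, then a
  $4$-clique in a graph on $r$ vertices can be detected in time
  $O(r^{4-2\delta})$.
\end{theo}

\begin{proof}
  Let the vertices be $1,\dots,r$. For all ordered edges $(x_1,x_2)$ and
  $(y_1,y_2)$, create the sites
  \[
    a=(x_1,x_2,x_1^2,x_2^2,0,0,0,0,1),\qquad
    b=-(0,0,0,0,y_1,y_2,y_1^2,y_2^2,0).
  \]
  For $i,j\in\{1,2\}$ and vertices $u,v$ that are equal or non-adjacent, create
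  a location for the form $\ell$ with
  \[
    \ell(a)=2(x_i-u)^2+2v^2-1,\qquad \ell(b)=2v^2-2(y_j-v)^2.
  \]
  The difference $\ell(a)-\ell(b)$ is negative if $x_i=u$ and $y_j=v$, and is
  positive otherwise. So $b$ dominates $a$ exactly when $x_1,x_2,y_1,y_2$ form
  a $4$-clique. No other site of the first kind dominates~$a$: if it differs
  from $a$ in~$x_i$, it is worse for a form with $u=v=x_i$. Hence $a$ is
  dominated if and only if its edge lies in a $4$-clique. There are $O(r^2)$
  sites and locations.
\end{proof}

Algebraic algorithms achieve this bound for $4$-cliques when $\delta$ is
small, so Theorem~\ref{theo:clique} is not an impossibility result. However,
the known combinatorial algorithms save only subpolynomial
factors~\cite{afs,clw}. Replacing $n+m+M$ by $n+m$ in
Theorem~\ref{theo:skyline} thus requires either algebraic techniques or a
polynomial improvement for combinatorial clique detection.

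\begin{theo}
  \label{theo:halfspace}
  Deciding which of $n$ halfspaces in $\R^k$ contain one of $n$ given points,
  for $L$-bit integer data, reduces in linear time to a skyline problem in
  $\R^{k+3}$ with $O(n)$ sites, $m,M=O(n)$, and coordinates of $O(L+\log n)$
  bits.
\end{theo}

\begin{proof}
  By integrality, we can write the halfspaces as $u_j\cdot x<\beta_j$, where
  equality holds for no input point. Let $\Sigma$ be an integer simplex with
  all $u_j$ in its interior. Create locations for the forms
  $\ell=(u,\tau,\tau^2,1)$ of two kinds. The first kind has
  $(u,\tau)=(u_j,2j)$ for $1\le j\le n$. In the second, $u$ is a vertex of
  $\Sigma$ and $\tau\in\{1,3,\dots,2n+1\}$.

  The hull of the forms of the second kind is the product of $\Sigma$ and a
  convex polygon. Each form of the first kind adds a pyramid over a different
  facet of this product, and lies beneath all facets of the other pyramids.
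  So $M=O(n)$.

  For each input point $x$, create the site $a=(x,0,0,0)$. For each~$j$, create
  the site $b_j=(0,-4j\sigma,\sigma,4j^2\sigma+\beta_j)$, where $\sigma$ is a
  sufficiently large integer of $O(L+\log n)$ bits. Then $\ell(a)=u\cdot x$ and
  $\ell(b_j)=\sigma(\tau-2j)^2+\beta_j$. The site $b_j$ is strictly better than
  every other $b_{j'}$ for the form with $\tau=2j$, and strictly worse than
  every $a$ for all other forms. It is therefore dominated exactly when some
  input point has $u_j\cdot x<\beta_j$.
\end{proof}

The best published exponent that we know for this halfspace problem is
$2-\Theta(1/k)$; see~\cite{cz}. A saving of larger order than $1/d$ in
Theorem~\ref{theo:skyline} would improve on it, for inputs of bounded
precision.

\section{Conclusions}
\label{sec:conclude}

We have shown that, for bounded-precision inputs, spatial skyline points can
be found in every fixed dimension in time subquadratic in the size of the
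input and of the convex hull of the locations. The same holds with non-spatial
attributes, and for every polyhedral dominance cone. The algorithm uses no
planar structure. Convexity enters through the guards of the boxes and through
the counting theorem.

We have not determined the right exponent. Our saving is of order $1/d^4$,
while Theorem~\ref{theo:halfspace} leaves room for~$1/d$. We also do not know
how to remove the dependence on the bit length in general dimension. Finally,
in dimensions four to eight the hull can have quadratic size or more, but
Theorem~\ref{theo:clique} does not apply. It would be interesting to know in
which of these dimensions a bound subquadratic in $n+m$ alone is possible.

\end{document}
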